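\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\kappa}{\varkappa}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Singular potentials near curves: a short proof]
{Schr\"odinger operators with singular potentials near curves:
a short proof of spectral convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operators $H_\eps=-\Delta+W+V_\eps$ in $\Real^2$, where
$V_\eps$ is a potential of size $\eps^{-2}$ supported in the
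$\eps$-neighbourhood of a smooth closed curve. Golovaty described the limits of
their eigenvalues and eigenfunctions by means of curvature-dependent
transmission conditions in the resonant case, and Dirichlet conditions
otherwise. We give a short proof of both of his theorems, including the
$O(\eps)$ bound for the eigenvalues. One linear ordinary differential equation
turns each eigenfunction of the limit operator into a quasimode of $H_\eps$,
and all the assertions follow from these quasimodes and self-adjointness. No
estimate of the eigenfunctions of $H_\eps$ is needed beyond their normalization.
\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian with an interaction supported by a curve is meant to model a
strong potential confined to a thin layer. To justify such a model one has to
find out which conditions on the curve survive when the width $\eps$ of the
layer goes to zero. Potentials of size $\eps^{-1}$ lead to the
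$\delta$-interaction, and the convergence holds in the norm resolvent sense
\cite{BEHL}. For potentials of size $\eps^{-2}$, which include regularizations
of the normal derivative of the $\delta$-function, the answer depends on the
profile. On the line, a profile with a zero-energy resonance gives a nontrivial
point interaction, while any other profile decouples the two half-lines
\cite{GH2010,G2012,GH2013}.

The same dichotomy for a closed curve in the plane was established by Golovaty
\cite{G}, who found that the curvature enters the limit conditions. Later
Lotoreichik and Post \cite{LP} studied a one-sided problem, with the layer
adjacent to a Dirichlet boundary. For resonant profiles they obtained strong
resolvent convergence to a Robin Laplacian involving the mean curvature, and
they showed that norm resolvent convergence can fail. A basic obstacle in the
plane is that the operators need not be bounded below uniformly in $\eps$, so
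the usual energy estimates are unavailable.

The aim of this paper is to give a simpler proof of Theorems~1 and~2 of
\cite{G}. The original proof, the only one we know of, has two parts. In
\cite[Sect.~4]{G}, a three-term matched expansion yields eigenvalues near the
limit spectrum. In \cite[Sect.~5]{G}, the weak limits of eigenfunctions are
identified. This takes convergence of their gradients and of their traces on
moving curves, a second family of correctors for the test functions, integral
identities in the layer, and an additional lemma in the non-resonant case.

We dispense with the second part altogether. An eigenfunction of a self-adjoint
operator is almost orthogonal to any quasimode with a different eigenvalue, and
the eigenfunctions of the limit operator form a basis. Hence the quasimodes
already identify the weak limits. We also shorten the first part. Instead of
expanding the operator in powers of $\eps$, we solve one Cauchy problem across
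the layer with its exact coefficients. The residual in the layer is then a
single explicit term, and the matching errors are $O(\eps)$ because they are
smooth in $\eps$ and vanish at $\eps=0$.

Several ingredients are borrowed. The leading term of the quasimode, the
Wronskian computation behind the transmission condition, and the removal of
jumps by a cutoff come from \cite[Sect.~4]{G}. The quasimode method goes back
to Vishik and Lyusternik \cite{VL}. Testing against approximants in the graph
norm is the idea of strong graph limits \cite[Theorem~VIII.26]{RS1}; it was
applied to singular interactions for Dirac operators by Hughes \cite{Hughes}
and by Cassano, Lotoreichik, Mas and Tu\v{s}ek \cite{CLMT}. No result of these
papers is assumed below. We rely only on textbook facts, the least elementary
of which is regularity for $\eps$-independent elliptic problems
(Proposition~\ref{PropReg}).

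\section{Statement of Problem and Main Results}

Let $\gamma$ be a smooth simple closed curve in $\Real^2$ with interior
$\Omega^-$ and exterior $\Omega^+$. We parametrize it by arc length,
$\alpha\colon S\to\Real^2$, where $S$ is the circle of length $|\gamma|$. The
orientation is chosen so that the normal $\nu=(-\dot\alpha_2,\dot\alpha_1)$
points into $\Omega^+$, and $\kappa=\det(\dot\alpha,\ddot\alpha)$ is the signed
curvature. The formula $x=\alpha(s)+r\nu(s)$ defines coordinates $(s,r)$ in the
layer $\omega_t=\{|r|<t\}$ for small $t$. One-sided traces on $\gamma$ from
$\Omega^\pm$ are denoted by $v^\pm$ and $\partial_\nu v^\pm$. We write
$\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of
$L^2(\Real^2)$.

Let $W\in L^\infty_{loc}(\Real^2)$ be real, bounded below and smooth near
$\gamma$. We assume that $H_0=-\Delta+W$ has discrete spectrum, as it does when
$W(x)\to+\infty$ at infinity. Take real functions $V\in C^\infty(\Real)$ and
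$U\in C^\infty(S\times\Real)$ supported in $[-1,1]$ and $S\times[-1,1]$, and put
\[
 H_\eps=H_0+V_\eps,\qquad
 V_\eps=\eps^{-2}V(r/\eps)+\eps^{-1}U(s,r/\eps),
\]
with $V_\eps=0$ outside $\omega_\eps$. Since $V_\eps$ is bounded, $H_\eps$ is
self-adjoint on $\dom H_0$ and has discrete spectrum.

The profile $V$ is called \emph{resonant} if $-\frac{d^2}{dr^2}+V$ has a
zero-energy resonance, that is, if $-h''+Vh=0$ has a nonzero bounded solution
on $\Real$. Whether or not this is so, we let $h$ be the solution of
\begin{equation}\label{Defh}
 -h''+Vh=0,\qquad h(-1)=1,\quad h'(-1)=0.
\end{equation}
Every solution is affine on each side of $[-1,1]$, so $V$ is resonant exactly
when $h'(1)=0$. In that case $h$ is the half-bound state with $h(-\infty)=1$,
and we set
\[
 \theta=h(1)=h(+\infty)\neq0,\qquad
 \mu(s)=\int_{-1}^1U(s,n)h^2(n)\,dn,\qquad
 \Upsilon=\tfrac12(\theta^2-1)\kappa+\mu.
\]

Let $\cW$ consist of those $v\in L^2(\Real^2)$ that belong to $W_2^2(\Omega^-)$
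and agree in $\Omega^+$ with an element of $\dom H_0$. Both limit operators act
as $-\Delta+W$ in $\Real^2\setminus\gamma$. The operator $\cH$, defined for
resonant $V$, has the domain of all $v\in\cW$ such that
\begin{equation}\label{Trans}
 v^+=\theta v^-,\qquad
 \theta\,\partial_\nu v^+-\partial_\nu v^-=\Upsilon v^-\quad\text{on }\gamma.
\end{equation}
The direct sum $\cD^-\oplus\cD^+$ of the Dirichlet operators in $\Omega^\mp$
has the domain of all $v\in\cW$ such that $v^+=v^-=0$.

Let $\cE\subset(0,1)$ accumulate at zero. For $\eps\in\cE$, let $\lambda^\eps$
be any eigenvalue of $H_\eps$ and $u_\eps$ a corresponding eigenfunction with
$\|u_\eps\|=1$. Their limits are taken as $\cE\ni\eps\to0$.

\begin{thm}[{\cite[Theorem 1]{G}}]\label{ThmRes}
Let $V$ be resonant.

(i) If $\lambda^\eps\to\lambda$ and $u_\eps\to u\neq0$ weakly in
$L^2(\Real^2)$, then $u\in\dom\cH$ and $\cH u=\lambda u$.

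(ii) If $\lambda^\eps\to\lambda\notin\sigma(\cH)$, then $u_\eps\to0$ weakly in
$L^2(\Real^2)$.

(iii) For every $\lambda\in\sigma(\cH)$ there is a constant $c=c(\lambda)$ such
that, for all sufficiently small $\eps>0$, the operator $H_\eps$ has an
eigenvalue in $[\lambda-c\eps,\lambda+c\eps]$.
\end{thm}

\begin{thm}[{\cite[Theorem 2]{G}}]\label{ThmNonRes}
If $V$ is not resonant, then (i)--(iii) hold with $\cD^-\oplus\cD^+$ in place
of $\cH$.
\end{thm}

The two theorems will be proved together. From now on $A=\cH$ if $V$ is
resonant, and $A=\cD^-\oplus\cD^+$ otherwise.

\section{Preliminaries}

Fix $\delta>0$ so small that the coordinates $(s,r)$ are defined, and $W$ is
smooth, in a neighbourhood of $\overline{\omega}_\delta$. Fix also
$\zeta\in C_0^\infty(-\delta,\delta)$ with $\zeta(r)=1$ for $|r|\le\delta/2$.
The Euclidean metric in $\omega_\delta$ is $J^2ds^2+dr^2$, where
$J=1-r\kappa(s)$. Hence, for $\lambda\in\Real$,
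\begin{equation}\label{Split}
 -\Delta+W-\lambda=-\partial_r^2+K\partial_r+T,\qquad
 K=\frac{\kappa}{J},\quad
 T=-\frac1J\,\partial_s\frac1J\,\partial_s+W-\lambda.
\end{equation}
Note that $T$ differentiates only in $s$, and that $K=\kappa$ at $r=0$.

The rest of this section records standard properties of $A$, which are also
used in \cite{G}. They do not involve $\eps$. We quote the regularity theorem
for Dirichlet and transmission problems in the following form.

\begin{prop}[{\cite[Theorems 4.18 and 4.20]{McLean}}]\label{PropReg}
Let $k\ge0$ be an integer, $p>0$ and $0<t'<t\le\delta$. Suppose that
$w\in W_2^1(\omega_t\setminus\gamma)$,
$\Delta w\in W_2^k(\omega_t\setminus\gamma)$, and either $w^+=w^-=0$, or
\[
 w^+=w^-,\qquad p\,\partial_\nu w^+-\partial_\nu w^-\in W_2^{k+1/2}(\gamma),
\]
the normal derivatives being defined by Green's formula. Then
$w\in W_2^{k+2}(\omega_{t'}\setminus\gamma)$.
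\end{prop}

\begin{prop}\label{PropA}
The operator $A$ is self-adjoint and has compact resolvent. Its eigenfunctions
are $C^\infty$ on each of the closed sets $0\le\pm r\le\delta$, with one-sided
values at $r=0$.
\end{prop}

\begin{proof}
The operator $-\Delta+W$ is essentially self-adjoint on $C_0^\infty(\Real^2)$
\cite[Theorem~X.28]{RS2}. Thus $\dom H_0$ consists of all
$v\in L^2\cap W^2_{2,loc}$ with $(-\Delta+W)v\in L^2$, and it lies in the form
domain $\{v\in W_2^1\colon |W|^{1/2}v\in L^2\}$. Consider
\[
 \mathfrak a(v,\phi)=\int_{\Real^2\setminus\gamma}
 (\nabla v\cdot\nabla\bar\phi+Wv\bar\phi)\,dx
 +\int_\gamma\Upsilon v^-\bar\phi^-\,ds
\]
on the functions $v\in W_2^1(\Real^2\setminus\gamma)$ with $|W|^{1/2}v\in L^2$
and $v^+=\theta v^-$. In the non-resonant case require $v^\pm=0$ instead, and
omit the last integral. By the trace inequality, $\mathfrak a$ is closed and
bounded below. Its domain is compactly embedded in $L^2$: apply Rellich's
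theorem to $\zeta v$, and the discreteness of $\sigma(H_0)$ to $(1-\zeta)v$. So
$\mathfrak a$ defines a self-adjoint operator $B$ with compact resolvent.
Green's formula gives $\mathfrak a(v,\phi)=(Av,\phi)$ for $v\in\dom A$ and
compactly supported $\phi\in\dom\mathfrak a$. Such $\phi$ are dense in the form
norm, whence $A\subset B$.

Conversely, let $Bv=f$. Then $\Delta v=Wv-f$ off $\gamma$, and in the resonant
case \eqref{Trans} holds in the weak sense. In that case put $w=v$ in
$\Omega^-$ and $w=v/\theta$ in $\Omega^+$, so that
\[
 w^+=w^-,\qquad \theta^2\partial_\nu w^+-\partial_\nu w^-=\Upsilon w^-.
\]
In the non-resonant case put $w=v$. By Proposition~\ref{PropReg} with $k=0$ and
interior regularity, $v$ is locally $W_2^2$ up to $\gamma$ from each side.
Extending $v|_{\Omega^+}$ across $\gamma$, we see that $v\in\cW$. Hence $A=B$.

Finally, let $f=\lambda v$. If $w\in W_2^{k+1}$ on each side near $\gamma$,
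then $\Delta w=(W-\lambda)w\in W_2^k$ there and
$w^-\in W_2^{k+1/2}(\gamma)$, so Proposition~\ref{PropReg} gives
$w\in W_2^{k+2}$. Induction and interior regularity complete the proof.
\end{proof}

\section{Asymptotics of Eigenfunctions}

\begin{lem}\label{LemQuasi}
Let $Av=\lambda v$. There exist a constant $C$ and functions
$v_\eps\in\dom H_0$, $0<\eps\le\delta/2$, such that
\[
 \|v_\eps-v\|\le C\eps^{1/2},\qquad \|(H_\eps-\lambda)v_\eps\|\le C\eps.
\]
\end{lem}

The proof occupies this section. The traces $v^\pm$ and $\partial_\nu v^\pm$
are smooth by Proposition~\ref{PropA}, and
\begin{equation}\label{Match0}
 v^-h(\pm1)=v^\pm,\qquad v^-h'(\pm1)=0.
\end{equation}
In the resonant case this follows from \eqref{Defh} and \eqref{Trans}. In the
non-resonant case both sides vanish.

Write $n=r/\eps$, let primes denote derivatives in $n$, and evaluate $K$ and
the coefficients of $T$ at $(s,\eps n)$. Given $q\in C^\infty(S)$, let
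$z(s,n,\eps)$ solve the Cauchy problem
\begin{equation}\label{Cauchy}
\begin{gathered}
 -z''+\eps Kz'+(V+\eps U)z=-(Kh'+Uh)v^--\eps h\,Tv^-,\qquad |n|\le1,\\
 z|_{n=-1}=q,\qquad z'|_{n=-1}=\partial_\nu v^-.
\end{gathered}
\end{equation}
This is a linear ordinary differential equation whose coefficients and data
depend smoothly on the parameters $s$ and $\eps$, including at $\eps=0$. Hence
$z$ is smooth on the compact set $S\times[-1,1]\times[0,\delta/2]$. The
function $z_0=z|_{\eps=0}$ satisfies
\begin{equation}\label{Z0}
 -z_0''+Vz_0=-(\kappa h'+Uh)v^-.
\end{equation}
We shall choose $q$ so that
\begin{equation}\label{Match1}
 z_0'(s,\pm1)=\partial_\nu v^\pm(s).
\end{equation}
At $n=-1$ this is an initial condition, so only $n=1$ has to be considered.

\subsection{Resonant case}
Take $q=0$. By \eqref{Defh} and \eqref{Z0},
\[
 (hz_0'-h'z_0)'=(\kappa hh'+Uh^2)\,v^-.
\]
We integrate over $[-1,1]$, using $h'(\pm1)=0$ and
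$\int_{-1}^1hh'\,dn=\frac12(\theta^2-1)$, and obtain
$\theta z_0'(s,1)-\partial_\nu v^-=\Upsilon v^-$. Comparison with \eqref{Trans}
gives \eqref{Match1}, since $\theta\ne0$.

\subsection{Non-resonant case}
Here $v^-=0$, so $z_0=q\,h+(\partial_\nu v^-)\,g$, where $-g''+Vg=0$, $g(-1)=0$
and $g'(-1)=1$. Since $h'(1)\neq0$, we achieve \eqref{Match1} by taking
\[
 q=\frac{\partial_\nu v^+-g'(1)\,\partial_\nu v^-}{h'(1)}.
\]

\subsection{Quasimodes}
In both cases we put
\[
 y_\eps(s,r)=v^-(s)\,h(r/\eps)+\eps z(s,r/\eps,\eps),\qquad |r|\le\eps.
\]
From \eqref{Split} and $-h''+Vh=0$ we get
\begin{align*}
 (-\Delta+W+V_\eps-\lambda)(v^-h)&=\eps^{-1}(Kh'+Uh)v^-+h\,Tv^-,\\
 (-\Delta+W+V_\eps-\lambda)(\eps z)
 &=\eps^{-1}\bigl(-z''+\eps Kz'+(V+\eps U)z\bigr)+\eps\,Tz.
\end{align*}
Adding these and using \eqref{Cauchy}, we arrive at the exact identity
\begin{equation}\label{Residual}
 (-\Delta+W+V_\eps-\lambda)\,y_\eps=\eps\,Tz\qquad\text{in }\omega_\eps.
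\end{equation}
Its right-hand side is uniformly $O(\eps)$, because $z$ is smooth and $T$
contains no derivatives in $r$.

It remains to join $y_\eps$ to $v$. By \eqref{Match0}, the values of $y_\eps-v$
and $\partial_r(y_\eps-v)$ at $r=\pm\eps$ are, respectively,
\begin{align*}
 a_\pm(s,\eps)&=v^\pm(s)+\eps z(s,\pm1,\eps)-v(s,\pm\eps),\\
 b_\pm(s,\eps)&=z'(s,\pm1,\eps)-\partial_rv(s,\pm\eps).
\end{align*}
These functions are smooth on $S\times[0,\delta/2]$. They vanish at $\eps=0$,
the second one by \eqref{Match1}. Therefore their norms in $C^2(S)$ are
$O(\eps)$. Define
\[
 v_\eps=
 \begin{cases}
  y_\eps & \text{for } |r|\le\eps,\\
  v+\zeta(r)\bigl(a_\pm+(r\mp\eps)\,b_\pm\bigr)
   & \text{for } \eps<\pm r<\delta,\\
  v & \text{outside } \omega_\delta.
 \end{cases}
\]
In $\omega_\delta$ this function is piecewise smooth and of class $C^1$, and it
equals $v$ off a compact subset of $\omega_\delta$. Thus $v_\eps\in\dom H_0$.

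Outside $\omega_\eps$ we have $V_\eps=0$ and $(-\Delta+W-\lambda)v=0$, while
$v_\eps-v$ is supported in $\omega_\delta$ and is $O(\eps)$ together with its
derivatives up to order two. Combined with \eqref{Residual}, this shows that
$(H_\eps-\lambda)v_\eps$ is uniformly $O(\eps)$ and vanishes outside
$\omega_\delta$, which gives the second estimate of the lemma. The first one
follows because $v_\eps-v$ is uniformly bounded in $\omega_\eps$, a set of area
$O(\eps)$. Lemma~\ref{LemQuasi} is proved. \qed

\section{Proof of Main Results}

By Proposition~\ref{PropA}, the space $L^2(\Real^2)$ has an orthonormal basis
$\{v_j\}$ with $Av_j=\lambda_jv_j$, and $\sigma(A)=\{\lambda_j\}$. Let
$v_{j,\eps}$ and $C_j$ be the functions and the constant that
Lemma~\ref{LemQuasi} assigns to $v_j$.

\subsection{Proof of (i) and (ii)}
Suppose that $\lambda^\eps\to\lambda$. Since $H_\eps$ is self-adjoint and
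$\|u_\eps\|=1$,
\[
 |\lambda^\eps-\lambda_j|\,|(u_\eps,v_{j,\eps})|
 =\bigl|\bigl(u_\eps,(H_\eps-\lambda_j)v_{j,\eps}\bigr)\bigr|\le C_j\eps.
\]
As $\|v_{j,\eps}-v_j\|\to0$, it follows that
\begin{equation}\label{Orth}
 (u_\eps,v_j)\to0\qquad\text{whenever }\lambda_j\neq\lambda.
\end{equation}
If $u_\eps\to u$ weakly, then $u$ is orthogonal to all such $v_j$. Hence
$u\in\ker(A-\lambda)$, which is (i). If $\lambda\notin\sigma(A)$, then
\eqref{Orth} holds for every $j$. The bounded family $u_\eps$ therefore tends
weakly to zero, which is (ii).

\subsection{Proof of (iii)}
For small $\eps$ we have $\|v_{j,\eps}\|\ge\frac12$, and the spectral theorem
gives
\[
 \dist\bigl(\lambda_j,\sigma(H_\eps)\bigr)
 \le\frac{\|(H_\eps-\lambda_j)v_{j,\eps}\|}{\|v_{j,\eps}\|}\le2C_j\eps.
\]
Since $\sigma(H_\eps)$ is discrete, this distance is attained at an eigenvalue.
Theorems~\ref{ThmRes} and~\ref{ThmNonRes} are proved. \qed

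\begin{rem}
The same lemma shows that $H_\eps\to A$ in the strong resolvent sense, for
resonant and non-resonant profiles alike. Indeed,
$(H_\eps-i)v_{j,\eps}\to(\lambda_j-i)v_j$ and $\|(H_\eps-i)^{-1}\|\le1$, so
$(H_\eps-i)^{-1}v_j\to(\lambda_j-i)^{-1}v_j=(A-i)^{-1}v_j$. The convergence
extends from the basis $\{v_j\}$ to all of $L^2(\Real^2)$ by the uniform bound
on the resolvents.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BEHL}
J. Behrndt, P. Exner, M. Holzmann, V. Lotoreichik.
Approximation of Schr\"odinger operators with $\delta$-interactions supported
on hypersurfaces. Math. Nachr. 290 (2017), 1215--1248.

\bibitem{GH2010}
Yu. Golovaty, R. Hryniv.
On norm resolvent convergence of Schr\"odinger operators with $\delta'$-like
potentials. J. Phys. A 43 (2010), 155204; Corrigendum, 44 (2011), 049802.

\bibitem{G2012}
Yu. Golovaty.
Schr\"odinger operators with $(\alpha\delta'+\beta\delta)$-like potentials:
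norm resolvent convergence and solvable models.
Methods Funct. Anal. Topology 18 (2012), 243--255.

\bibitem{GH2013}
Yu. Golovaty, R. Hryniv.
Norm resolvent convergence of singularly scaled Schr\"odinger operators and
$\delta'$-potentials. Proc. Roy. Soc. Edinburgh Sect. A 143 (2013), 791--816.

\bibitem{G}
Yu. Golovaty.
2D Schr\"odinger operators with singular potentials concentrated near curves.
arXiv:2007.10761 (2020).

\bibitem{LP}
V. Lotoreichik, O. Post.
Convergence of Schr\"odinger operators on domains with scaled resonant
potentials. Rev. Mat. Iberoam. 42 (2026), 1531--1554.

\bibitem{VL}
M. I. Vishik, L. A. Lyusternik.
Regular degeneration and boundary layer for linear differential equations with
small parameter. Uspekhi Mat. Nauk 12 (1957), no. 5, 3--122.

\bibitem{RS1}
M. Reed, B. Simon.
Methods of Modern Mathematical Physics I: Functional Analysis.
Academic Press, 1980.

\bibitem{Hughes}
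R. J. Hughes.
Relativistic point interactions: approximation by smooth potentials.
Rep. Math. Phys. 39 (1997), 425--432.

\bibitem{CLMT}
B. Cassano, V. Lotoreichik, A. Mas, M. Tu\v{s}ek.
General $\delta$-shell interactions for the two-dimensional Dirac operator:
self-adjointness and approximation. arXiv:2102.09988 (2021).

\bibitem{McLean}
W. McLean.
Strongly Elliptic Systems and Boundary Integral Equations.
Cambridge University Press, 2000.

\bibitem{RS2}
M. Reed, B. Simon.
Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness.
Academic Press, 1975.

\end{thebibliography}
\end{document}
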